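\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\cP}{\mathcal P}
\newcommand{\gro}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{A counting proof of the amenability criterion\\ for critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a strongly positively recurrent action of a group $\Gamma$ on a proper Gromov hyperbolic space. Coulon, Dougall, Schapira and Tapie proved that the subgroups with the same critical exponent as $\Gamma$ are exactly the co-amenable ones. We give a short, self-contained proof of this theorem in full generality, together with its uniform version. It consists of elementary inequalities between Poincar\'e series, and uses no boundary, conformal measure, ergodic theorem or ultralimit.
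\end{abstract}

\noindent
{\footnotesize
\textbf{Keywords.} Critical exponent, co-amenable subgroup, Poincar\'e series, forbidden factors, growth gap.\\
\textbf{MSC Classification.} 20F67, 20F65, 20F69, 43A07.}

\section{Introduction}

\subsection{Main result}

Throughout the paper a group $\Gamma$ acts properly by isometries on a proper geodesic space $(X,d)$ with a base point $o$. We write $|g|=d(o,go)$ and $B(R)=\{g\in\Gamma: |g|\le R\}$, which is a finite set. A non-empty subset $E\subset\Gamma$ has a \emph{critical exponent}
\[
h_E=\limsup_{R\to\infty}\frac1R\ln\#\bigl(E\cap B(R)\bigr),
\]
which is the same for all base points.

Given a subgroup $\Gamma'$, let $\rho$ be the representation of $\Gamma$ on $\ell^2(\Gamma'\backslash\Gamma)$ defined by $(\rho(g)\phi)(y)=\phi(yg)$. For $S\subset\Gamma$ finite and $\varepsilon>0$, a non-zero vector $\phi$ is \emph{$(S,\varepsilon)$-invariant} if $\norm{\rho(g)\phi-\phi}<\varepsilon\norm{\phi}$ for all $g\in S$. The subgroup is \emph{co-amenable} if such a vector exists for every pair $(S,\varepsilon)$. Real and complex scalars give the same notion, since $\phi$ can be replaced by $|\phi|$.

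Our purpose is to give a simple proof of the following theorem. Its hypothesis is recalled in Section~\ref{sec:def}.

\begin{theo}[Coulon--Dougall--Schapira--Tapie {\cite[Theorem~1.1]{CDST}}]\label{thm:main}
Suppose that $X$ is Gromov hyperbolic and that the action of $\Gamma$ is strongly positively recurrent. Then a subgroup $\Gamma'$ satisfies $h_{\Gamma'}=h_\Gamma$ if and only if it is co-amenable in $\Gamma$.
\end{theo}

The argument is uniform in the subgroup (Theorem~\ref{thm:uniform}), so it also gives the second main result of that paper.

\begin{theo}[{\cite[Theorem~1.2]{CDST}}]\label{thm:T}
Under the same hypotheses, if $\Gamma$ has Kazhdan's property \textup{(T)}, then there is $s<h_\Gamma$ such that $h_{\Gamma'}\le s$ for all subgroups $\Gamma'$ of infinite index.
\end{theo}

\subsection{Historical background}

For normal subgroups of free groups, Theorem~\ref{thm:main} is the cogrowth criterion of Grigorchuk \cite{Gri} and Cohen \cite{Coh}. Brooks \cite{Bro} used the Laplacian to treat normal covers of convex-cocompact hyperbolic manifolds with large exponent. Roblin \cite{Rob} showed in CAT($-1$) spaces that a normal subgroup with amenable quotient has full exponent, and Coulon \cite{Cou} has since extended this to actions with a contracting element. The converse is the harder implication. Stadlbauer \cite{Sta}, Dougall--Sharp \cite{DS} and Coulon--Dal'Bo--Sambusetti \cite{CDS} obtained it for various classes of actions, by means of symbolic dynamics and transfer operators.

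The only proof of the general statement known to us is the original one \cite{CDST}. It starts from the twisted Poincar\'e series $\sum_g e^{-s|g|}\rho(g)$ and builds a Patterson--Sullivan measure whose values are operators on an ultralimit of Hilbert lattices. When the exponents agree, this measure has a Radon--Nikodym derivative with respect to the scalar one. An invariant vector is then extracted using the ergodicity of the Bowen--Margulis current, for which a Hopf--Tsuji--Sullivan theorem has to be proved.

We keep the twisted series and bound it directly. Several of our tools have earlier sources.
\begin{itemize}
\item Joining group elements by a bounded connector (Corollary~\ref{cor:ext}) goes back to Arzhantseva--Lysenok \cite[Lemma~3]{AL}, and is Yang's extension lemma \cite{Yan}. We deduce it from a Schottky property like the one in \cite{BMSS}.
\item Cutting geodesics at their returns to a compact set, and showing that elements which avoid a pattern grow slowly, are techniques from the study of growth tightness \cite{DPPS,ACT,Yan}. The closest result is \cite[Theorem~C]{Yan}, of which Proposition~\ref{prop:avoid}(ii) is a variant. Part~(i) of that proposition is a coarse analogue of the correlation identities of Guibas--Odlyzko \cite{GO} for words.
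\item Lemma~\ref{lem:level} is a weighted form of a level set argument of Thom \cite{Tho}.
\item Co-amenability implies equality of exponents by a superharmonic function argument, following the strategy of \cite{RT,CDS,CDST}.
\end{itemize}
The new point is that the quantitative bound of Proposition~\ref{prop:avoid}(i), applied to such a level set, is enough to prove the hard implication. Everything we use is proved below.

\subsection{Strongly positively recurrent actions}\label{sec:def}

Let $K\subset X$ be compact and non-empty. An element $g$ belongs to $\Gamma_K$ if some geodesic from a point of $K$ to a point of $gK$ meets $\Gamma K$ only inside $K\cup gK$. A constant path shows that $1\in\Gamma_K$. The action is \emph{strongly positively recurrent} if
\[
h_{\Gamma_K}<h_\Gamma\quad\text{for some such }K.
\]
This condition was introduced under various names in \cite{ACT,Yan,ST}. We refer to \cite[Section~3]{CDST} for examples.

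\subsection{Outline of the proofs}

Write $h=h_\Gamma$ and, for $E\subset\Gamma$,
\[
\cP_E(s)=\sum_{g\in E}e^{-s|g|},\qquad A_E(s)=\sum_{g\in E}e^{-s|g|}\rho(g).
\]
Think of group elements as reduced words. Let $T$ be a set of words of length at most $L$, and $D$ the set of words with no factor in $T$. Every word has the form $x_0t_1x_1\cdots t_kx_k$ with $x_i\in D$ and $t_i\in T$. Hence $A_\Gamma(s)$ is dominated by a geometric series, and $\cP_{\Gamma'}(s)$ is finite as soon as $\cP_D(s)\norm{A_T(s)}$ is small.

On the other hand, a word $xty$ with $x\in D$ and $t\in T$ almost determines $x$, because $t$ is close to its first factor in $T$. This gives
\[
\cP_D(s)\,\cP_T(s)\,\cP_\Gamma(s)\le C(L+1)^2\,\cP_\Gamma(s),
\]
and we can cancel $\cP_\Gamma(s)$ when $s>h$. If $\Gamma'$ is not co-amenable, a random walk provides sets $T$ for which $\norm{A_T(h)}/\cP_T(h)$ is exponentially small in $L$. So $\cP_D(h)\norm{A_T(h)}$ is small. Strong positive recurrence shows that this persists for some $s<h$, whence $h_{\Gamma'}<h$.

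For the other implication we find a finite set $\Sigma$ whose elements point in well spread directions. If $h_{\Gamma'}<s<h$, the sum of $e^{-s|g|}$ over each coset of $\Gamma'$ is a positive function on $\Gamma'\backslash\Gamma$ which is contracted by averaging over $\Sigma$. This rules out almost invariant vectors. The same sets supply the connectors needed to form the products $xty$ above.

\paragraph{Outline of the paper.}
Section~\ref{sec:hyp} fixes notation. Section~\ref{sec:spr} draws two consequences from strong positive recurrence. Section~\ref{sec:avoid} studies the set $D$, and Section~\ref{sec:twisted} bounds the twisted series. Theorems~\ref{thm:main} and~\ref{thm:T} are proved in Section~\ref{sec:groups}, and Section~\ref{sec:comments} contains final remarks.

\section{Poincar\'e series in hyperbolic spaces}\label{sec:hyp}

\subsection{Gromov hyperbolic spaces}

Put $\gro xy_w=\frac12\bigl(d(x,w)+d(y,w)-d(x,y)\bigr)$. From now on $X$ is $\delta$-hyperbolic: any four points satisfy
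\begin{equation}\label{eq:hyp}
\gro xz_w\ge\min\{\gro xy_w,\gro yz_w\}-\delta.
\end{equation}
After expanding the products, this reads
\begin{equation}\label{eq:four}
d(x,z)+d(y,w)\le\max\{d(x,y)+d(z,w),\ d(x,w)+d(y,z)\}+2\delta.
\end{equation}
For $g,g'\in\Gamma$ we abbreviate $\gro{go}{g'o}_o$ to $\gro g{g'}$. Thus $0\le\gro g{g'}\le\min\{|g|,|g'|\}$ and
\begin{equation}\label{eq:length}
|g^{-1}g'|=|g|+|g'|-2\gro g{g'}.
\end{equation}

\begin{defi}
Let $r\ge0$ and $z\in\Gamma$. An element $x$ is an \emph{$r$-prefix} of $z$ if $|x|+|x^{-1}z|\le|z|+r$. An element $t$ is an \emph{$r$-factor} of $z$ if $z=xty$ for some $x,y\in\Gamma$ with $|x|+|t|+|y|\le|z|+r$.
\end{defi}

By the triangle inequality, an $r$-factor of an $r'$-factor of $z$ is an $(r+r')$-factor of $z$.

\begin{lemm}\label{lem:prefix}
If $x,x'$ are $r$-prefixes of $z$ and $|x|\le|x'|$, then
\[
|x^{-1}x'|\le|x'|-|x|+r+2\delta.
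\]
In particular, at most $\#B(r+2\delta+1)$ of the $r$-prefixes of $z$ have their length in a given interval of length one.
\end{lemm}

\begin{proof}
Both $\gro xz$ and $\gro{x'}z$ are at least $|x|-r/2$. By \eqref{eq:hyp} we have $\gro x{x'}\ge|x|-r/2-\delta$. Now apply \eqref{eq:length}.
\end{proof}

\subsection{Poincar\'e series}

We consider $\cP_E(s)\in[0,\infty]$ only for $s\ge0$. It is finite when $s>h_E$. Conversely, the inequality
\begin{equation}\label{eq:ball}
\#\bigl(E\cap B(R)\bigr)\le e^{sR}\,\cP_E(s)
\end{equation}
shows that $h_E\le s$ whenever $\cP_E(s)$ is finite. In that case $\cP_E$ is continuous on $[s,\infty)$, by dominated convergence.

\section{Strongly positively recurrent actions}\label{sec:spr}

For the rest of the paper the action is strongly positively recurrent and $h=h_\Gamma$. Fix $K$ with $0\le h_{\Gamma_K}<h$, and let $\Delta$ be its diameter. We take the base point $o$ in $K$.

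\subsection{Return times}

Let $g\in\Gamma$ and let $c\colon[0,|g|]\to X$ be a geodesic from $o$ to $go$. Call $u$ a \emph{return time} if $c(u)\in\Gamma K$. By properness $\Gamma K$ is closed, so the return times form a compact set. It contains $0$ and $|g|$. For each return time $u$ choose $g_u\in\Gamma$ with $c(u)\in g_uK$, taking $g_0=1$. Since $d(c(u),g_uo)\le\Delta$, any two return times $u\le v$ satisfy
\begin{equation}\label{eq:return}
|g_u|\le u+\Delta,\qquad \bigl|\,|g_u^{-1}g_v|-(v-u)\bigr|\le2\Delta,\qquad |g_v^{-1}g|\le|g|-v+\Delta.
\end{equation}
Hence $g_u^{-1}g_v$ is a $4\Delta$-factor of $g$. If no return time lies strictly between $u$ and $v$, the geodesic $g_u^{-1}c|_{[u,v]}$ shows moreover that $g_u^{-1}g_v\in\Gamma_K$.

\begin{prop}\label{prop:open}
\leavevmode
\begin{enumerate}
\item The exponent $h$ is finite.
\item Let $D,D'\subset\Gamma$ be such that $D'$ contains all $4\Delta$-factors of elements of $D$. If $\cP_{D'}(h)<\infty$, then $\cP_D(s)<\infty$ for some $s\in(0,h)$.
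\end{enumerate}
\end{prop}

\begin{proof}
For $N>0$ let
\[
E_N=\{a\in B(N+2\Delta)\,\Gamma_K:\ |a|\ge N-2\Delta\}.
\]
This set lies in finitely many translates of $\Gamma_K$, so $\cP_{E_N}(s)<\infty$ for $s>h_{\Gamma_K}$.

Suppose that $D'$ contains all $4\Delta$-factors of elements of $D$. Let $g\in D$, with a geodesic as above. Put $u_0=0$. As long as $u_{i-1}+N\le|g|$, let $u_i$ be the smallest return time which is at least $u_{i-1}+N$. The process stops at some $u_k>|g|-N$, and
\[
g=a_1\cdots a_kb,\qquad\text{where}\quad a_i=g_{u_{i-1}}^{-1}g_{u_i}\in D',\quad b=g_{u_k}^{-1}g\in B(N+\Delta).
\]
If $v$ is the largest return time not exceeding $u_{i-1}+N$, then $|g_{u_{i-1}}^{-1}g_v|\le N+2\Delta$ and $g_v^{-1}g_{u_i}\in\Gamma_K$. Together with \eqref{eq:return}, this shows that $a_i\in E_N$. It also follows from \eqref{eq:return} that $\sum_i|a_i|\le|g|+2\Delta k$. Summing over $g\in D$ gives
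\begin{equation}\label{eq:renewal}
\cP_D(s)\le\#B(N+\Delta)\sum_{k\ge0}Q_N(s)^k,\qquad Q_N(s)=\sum_{a\in E_N\cap D'}e^{-s(|a|-2\Delta)}.
\end{equation}

For (i), take $D=D'=\Gamma$ and $N=4\Delta+1$. Then $|a|-2\Delta\ge1$ on $E_N$, so $Q_N(s)\to0$ as $s\to\infty$. Thus $\cP_\Gamma(s)$ is finite for large $s$.

For (ii), note that $e^{-2\Delta h}Q_N(h)$ is bounded by the tail $|a|\ge N-2\Delta$ of the convergent series $\cP_{D'}(h)$. Fix $N$ with $Q_N(h)<1$. The function $Q_N$ is finite and continuous on $(h_{\Gamma_K},\infty)$, which contains $h$. So $Q_N(s)<1$ for some $s\in(0,h)$, and \eqref{eq:renewal} applies.
\end{proof}

\subsection{Well spread subsets of spheres}

\begin{prop}\label{prop:spread}
Let $\varepsilon>0$. For infinitely many integers $R\ge1$ there is a non-empty set $\Sigma=\Sigma^{-1}\subset B(R)\setminus B(R-1)$ such that, for all $x\in\Gamma$ and $\ell\in[0,R]$,
\[
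\#\{g\in\Sigma:\gro gx\ge\ell\}\le e^{\varepsilon R-h\ell}\,\#\Sigma.
\]
\end{prop}

\begin{proof}
Fix $\eta,\kappa\in(0,1)$ with $(h+3)\eta<\varepsilon$ and $h_{\Gamma_K}<h-3\kappa$. Let $R\ge4\Delta/\eta$. Call $g\in B(R)$ \emph{deep} if some geodesic from $o$ to $go$ has a point at distance more than $\eta R$ from $\Gamma o$. Let $\Sigma$ consist of the elements of $B(R)\setminus B(R-1)$ which are not deep. It is symmetric.

We first bound $\#\Sigma$ from below. Let $g$ be deep, and let $u<v$ be the consecutive return times on either side of such a point. Then $v-u\ge2(\eta R-\Delta)$. So $g$ has a $4\Delta$-factor $a\in\Gamma_K$ with $|a|\ge2\eta R-4\Delta\ge\eta R$. Taking $s=h+\kappa\eta$, we see that the number of deep elements is at most
\begin{align*}
e^{s(R+4\Delta)}\,\cP_\Gamma(s)^2\sum_{a\in\Gamma_K,\ |a|\ge\eta R}e^{-s|a|}
&\le e^{s(R+4\Delta)}\,\cP_\Gamma(s)^2\,e^{-3\kappa\eta R}\,\cP_{\Gamma_K}(h-3\kappa)\\
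&=O\bigl(e^{(h-2\kappa\eta)R}\bigr).
\end{align*}
As $0<h-\kappa\eta<h$, there are infinitely many integers $R$ for which $B(R)\setminus B(R-1)$ has at least $2e^{(h-\kappa\eta)R}$ elements. For all large such $R$ we get $\#\Sigma\ge e^{(h-\eta)R}$.

Now fix $x$ and $\ell$, and suppose that $U=\{g\in\Sigma:\gro gx\ge\ell\}$ contains an element $g'$. Let $p$ be the point at distance $\ell$ from $o$ on a geodesic from $o$ to $g'o$. Since $g'$ is not deep, $d(p,qo)\le\eta R$ for some $q\in\Gamma$. For $g\in U$, two applications of \eqref{eq:hyp} give
\[
\gro p{go}_o\ge\min\{\gro p{g'o}_o,\gro{g'}x,\gro xg\}-2\delta=\ell-2\delta,
\]
so $d(p,go)\le R-\ell+4\delta$. Therefore $U\subset qB(R-\ell+\eta R+4\delta)$. By \eqref{eq:ball} with exponent $h+\eta$,
\[
\#U\le Ce^{h(R-\ell)+(h+2)\eta R}\le Ce^{(h+3)\eta R-h\ell}\,\#\Sigma,
\]
where $C$ is independent of $R$, $x$ and $\ell$. This proves the claim when $R$ is large.
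\end{proof}

\begin{coro}\label{cor:ext}
There is a finite set $F\subset\Gamma$ such that, for all $a,b\in\Gamma$, some $f\in F$ satisfies $|afb|\ge|a|+|b|$.
\end{coro}

\begin{proof}
Let $F$ be a set given by Proposition~\ref{prop:spread} for $\varepsilon=h/10$, with $R$ so large that $e^{-hR/10}<1/2$ and $R/5\ge2\delta+1$. Each of the conditions $\gro f{a^{-1}}\ge R/5$ and $\gro{f^{-1}}b\ge R/5$ holds for fewer than half of the elements $f\in F$. Choose $f$ satisfying neither. By \eqref{eq:length},
\[
|af|+|fb|>|a|+|b|+2|f|-4R/5\ge|a|+|b|+|f|+2\delta.
\]
Inequality \eqref{eq:four} for the points $o$, $ao$, $afo$, $afbo$ says that
\[
|af|+|fb|\le\max\{|a|+|b|,\ |afb|+|f|\}+2\delta.
\]
The maximum must therefore be the second term, and the result follows.
\end{proof}

\section{Forbidden factors}\label{sec:avoid}

For $T\subset\Gamma$, let $D_r(T)$ be the set of elements of $\Gamma$ with no $r$-factor in $T$. The next statement is the key estimate. It is essential that $r$ and $C$ do not depend on $T$.

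\begin{prop}\label{prop:avoid}
There are $r,C>0$ such that, for every $L\ge0$ and every non-empty $T\subset B(L)$, the set $D=D_r(T)$ satisfies
\begin{enumerate}
\item $\cP_D(h)\,\cP_T(h)\le C(L+1)^2$;
\item $\cP_D(s)<\infty$ for some $s\in(0,h)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $F$ from Corollary~\ref{cor:ext} and put
\[
M=\max_{f\in F}|f|,\qquad r'=3M+2\delta,\qquad r=r'+4\Delta,\qquad D'=D_{r'}(T).
\]
For each triple $(x,t,y)\in D'\times T\times\Gamma$, choose $f$ and then $f'$ in $F$ so that
\[
p=xft\quad\text{and}\quad z=pf'y
\]
satisfy $|p|\ge|x|+|t|$ and $|z|\ge|p|+|y|$. Then
\begin{equation}\label{eq:product}
|x|+|t|+|y|\le|z|\le|x|+|t|+|y|+2M,
\end{equation}
and the first inequality shows that $x$ and $p$ are $2M$-prefixes of $z$.

Let us count the triples which yield a given $z$. Consider two of them, $(x,t,y)$ and $(\bar x,\bar t,\bar y)$, and let $p=xft$ be attached to the first. We claim that $|\bar x|<|p|$. Otherwise Lemma~\ref{lem:prefix}, applied to $p$ and $\bar x$, gives
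\[
|xf|+|t|+|p^{-1}\bar x|\le(|p|+M)+(|\bar x|-|p|+2M+2\delta)=|\bar x|+r'.
\]
Since $\bar x=(xf)\,t\,(p^{-1}\bar x)$, the element $t$ would be an $r'$-factor of $\bar x$. This contradicts $\bar x\in D'$ and proves the claim.

In particular $|\bar x|\le|x|+L+M$. Let $m$ be the infimum of $|x|$ over the triples yielding $z$. For each of them, $|x|$ and $|p|$ lie in $[m,m+2L+2M]$. By Lemma~\ref{lem:prefix} there are at most $(2L+2M+1)\,\#B(2M+2\delta+1)$ possibilities for $x$, and the same bound holds for $p$. Given $z$, the data $(x,p,f,f')$ determine the triple. So each $z$ comes from at most $C_0(L+1)^2$ triples, where $C_0$ is independent of $z$, $T$ and $L$.

Summing over all triples and using \eqref{eq:product}, we obtain
\[
\cP_{D'}(s)\,\cP_T(s)\,\cP_\Gamma(s)\le C_0e^{2Ms}(L+1)^2\,\cP_\Gamma(s).
\]
For $s>h$ we may divide by $\cP_\Gamma(s)$. Letting $s$ decrease to $h$, monotone convergence gives $\cP_{D'}(h)\cP_T(h)\le C(L+1)^2$ with $C=C_0e^{2Mh}$. As $D\subset D'$, this proves (i). It also shows that $\cP_{D'}(h)$ is finite. Every $4\Delta$-factor of an element of $D$ lies in $D'$, so (ii) follows from Proposition~\ref{prop:open}.
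\end{proof}

\begin{lemm}\label{lem:factor}
Let $r\ge0$ and $T\subset\Gamma\setminus B(r+1)$. Every $z\in\Gamma$ can be written $z=x_0t_1x_1\cdots t_kx_k$ with $k\ge0$, $x_i\in D_r(T)$, $t_i\in T$ and
\[
\sum_{i=0}^k|x_i|+\sum_{i=1}^k|t_i|\le|z|+rk.
\]
\end{lemm}

\begin{proof}
We use induction on the integer part of $|z|$. If $z\in D_r(T)$, take $k=0$. Otherwise $z=xty$ with $t\in T$ and $|x|+|t|+|y|\le|z|+r$. Then $|x|+|y|\le|z|-1$, which in particular cannot happen when $|z|<1$. Decompose $x$ and $y$ by the induction hypothesis, and concatenate.
\end{proof}

\section{A twisted Poincar\'e series}\label{sec:twisted}

\subsection{Main theorem}

\begin{theo}\label{thm:uniform}
Let $S\subset\Gamma$ be finite and let $\varepsilon>0$. Denote by $\mathcal F$ the family of subgroups $\Gamma'$ for which $\ell^2(\Gamma'\backslash\Gamma)$ has no $(S,\varepsilon)$-invariant vector. There is $s<h$ such that $h_{\Gamma'}\le s$ for all $\Gamma'\in\mathcal F$.
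\end{theo}

The proof occupies the rest of this section. Enlarging $S$ or decreasing $\varepsilon$ only enlarges $\mathcal F$, so we assume that $1\in S$ and $\varepsilon<1$. We also assume that $\mathcal F$ is non-empty.

For a summable function $w\colon\Gamma\to[0,\infty)$, put $\rho(w)=\sum_gw(g)\rho(g)$. Then $\rho(w*w')=\rho(w)\rho(w')$, and
\begin{equation}\label{eq:norm}
\sum_{g\in\Gamma'}w(g)\le\norm{\rho(w)}\le\sum_{g\in\Gamma}w(g).
\end{equation}
Indeed, the left side is the diagonal entry of $\rho(w)$ at the coset $\Gamma'$. The norm is also \emph{monotone}: if $w\le w'$, then $|\rho(w)\phi|\le\rho(w')|\phi|$ pointwise, so $\norm{\rho(w)}\le\norm{\rho(w')}$. We write $w_E^s(g)=\mathbf 1_E(g)e^{-s|g|}$, so that $A_E(s)=\rho(w_E^s)$ whenever $\cP_E(s)$ is finite.

\subsection{Choosing the forbidden factors}

\begin{lemm}\label{lem:level}
Given $r,\alpha>0$, there are $L\ge0$ and a non-empty set $T\subset B(L)\setminus B(r+1)$ such that, for every $\Gamma'\in\mathcal F$,
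\[
(L+1)^2\,\norm{A_T(h)}\le\alpha\,\cP_T(h).
\]
\end{lemm}

\begin{proof}
Let $\mu$ be the uniform probability on $S$, and let $\Gamma'\in\mathcal F$. For every unit vector $\phi$,
\[
\norm{\rho(\mu)\phi}^2=1-\frac1{2(\#S)^2}\sum_{g,g'\in S}\norm{\rho(g)\phi-\rho(g')\phi}^2\le1-\frac{\varepsilon^2}{(\#S)^2}.
\]
Hence $\norm{\rho(\mu^{*n})}\le\lambda^n$ for some $\lambda<1$ independent of $\Gamma'$. By monotonicity, $\mu^{*n}(g)\le\lambda^n$ for all $g$. So $\mu^{*n}(B(r+1))\le1/2$ when $n$ is large.

Put $L=n\max_{g\in S}|g|$. On the support of $\mu^{*n}$ we have $|g|\le L$ and
\[
-n\ln\#S\le\ln\mu^{*n}(g)+h|g|\le hL.
\]
Partition the part of this support outside $B(r+1)$ according to the integer part $j$ of the middle term. There are at most $bn$ classes, with $b$ independent of $n$. Choose a class $T$ with $\mu^{*n}(T)\ge1/(2bn)$. This choice does not involve $\Gamma'$. We have
\[
e^jw_T^h\le\mathbf 1_T\,\mu^{*n}\le e^{j+1}w_T^h.
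\]
The first inequality gives $e^j\norm{A_T(h)}\le\lambda^n$, and the second gives $1/(2bn)\le e^{j+1}\cP_T(h)$. Thus
\[
\norm{A_T(h)}\le2ebn\lambda^n\,\cP_T(h).
\]
Since $L$ is linear in $n$, it remains to take $n$ large.
\end{proof}

\subsection{Summing the series}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Take $r$ and $C$ from Proposition~\ref{prop:avoid}. Take $L$ and $T$ from Lemma~\ref{lem:level} with $\alpha=e^{-rh}/(2C)$. Put
\[
D=D_r(T),\qquad\beta=\sup_{\Gamma'\in\mathcal F}\norm{A_T(h)},\qquad q(s)=e^{rs}e^{(h-s)L}\beta\,\cP_D(s).
\]
By Proposition~\ref{prop:avoid}(i) we have $q(h)\le e^{rh}\alpha C=1/2$. By Proposition~\ref{prop:avoid}(ii) the function $q$ is finite and continuous near $h$. Fix $s\in(0,h)$ with $\cP_D(s)<\infty$ and $q(s)<1$.

Lemma~\ref{lem:factor} gives the pointwise inequality
\begin{equation}\label{eq:geometric}
w_\Gamma^s\le\sum_{k\ge0}e^{rsk}\;w_D^s*(w_T^s*w_D^s)^{*k}.
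\end{equation}
Let $\Gamma'\in\mathcal F$. Monotonicity gives $\norm{A_T(s)}\le e^{(h-s)L}\beta$. Summing \eqref{eq:geometric} over $\Gamma'$ and using \eqref{eq:norm}, we find
\[
\cP_{\Gamma'}(s)\le\sum_{k\ge0}e^{rsk}\,\norm{A_D(s)}^{k+1}\norm{A_T(s)}^k\le\cP_D(s)\sum_{k\ge0}q(s)^k<\infty.
\]
Hence $h_{\Gamma'}\le s$.
\end{proof}

\section{Applications to group theory}\label{sec:groups}

\subsection{Amenability}

We now prove the two implications of Theorem~\ref{thm:main}, each by contraposition.

\paragraph{From critical exponent to amenability.}
If $\Gamma'$ is not co-amenable, it belongs to the family $\mathcal F$ of some pair $(S,\varepsilon)$. Theorem~\ref{thm:uniform} gives $h_{\Gamma'}<h$.

\paragraph{From amenability to critical exponent.}
Suppose that $h_{\Gamma'}<s<h$. Take $R$ and $\Sigma$ from Proposition~\ref{prop:spread} with $\varepsilon=\frac12\min\{s,h-s\}>0$. Let $x\in\Gamma$, and sort the elements $g\in\Sigma$ by the integer part $\ell$ of $\gro g{x^{-1}}$. By \eqref{eq:length} we have $|xg|\ge|x|+R-2\ell-3$, so
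\[
\frac1{\#\Sigma}\sum_{g\in\Sigma}e^{-s|xg|}\le e^{-s|x|}\,e^{3s+\varepsilon R}\sum_{\ell=0}^Re^{-sR+(2s-h)\ell}\le(R+1)e^{3s-\varepsilon R}\,e^{-s|x|}.
\]
The last step holds because the exponent $-sR+(2s-h)\ell$ lies between $-sR$ and $-(h-s)R$. Fix $R$ so large that $(R+1)e^{3s-\varepsilon R}\le1/2$.

On $Y=\Gamma'\backslash\Gamma$ define $\Phi(y)=\sum_{x\in y}e^{-s|x|}$. This function is positive, and it is finite because $s>h_{\Gamma'}$. Summing the previous inequality over a coset gives
\[
\frac1{\#\Sigma}\sum_{g\in\Sigma}\Phi(yg)\le\frac12\Phi(y).
\]
For any $\phi\in\ell^2(Y)$ we have
\[
2|\phi(y)\phi(yg)|\le|\phi(y)|^2\,\frac{\Phi(yg)}{\Phi(y)}+|\phi(yg)|^2\,\frac{\Phi(y)}{\Phi(yg)}.
\]
The involution $(y,g)\mapsto(yg,g^{-1})$ of $Y\times\Sigma$ exchanges the two terms on the right. Summing over $Y\times\Sigma$ therefore yields
\[
\frac1{\#\Sigma}\sum_{g\in\Sigma}\bigl|(\rho(g)\phi,\phi)\bigr|\le\frac12\norm{\phi}^2.
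\]
A $(\Sigma,\frac12)$-invariant vector would satisfy $|(\rho(g)\phi,\phi)|>\frac12\norm{\phi}^2$ for every $g\in\Sigma$. So there is none, and $\Gamma'$ is not co-amenable. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Rigidity and growth gap}

A group has \emph{property} (FM) if each of its actions on a countable set $Y$ for which $\ell^2(Y)$ has almost invariant vectors admits a finite orbit; see \cite{GM}. Property (T) implies (FM), because a non-zero invariant vector of $\ell^2(Y)$ is supported on finite orbits. As in \cite{CDST}, Theorem~\ref{thm:T} is thus a special case of the next statement.

\begin{coro}
If $\Gamma$ has property \textup{(FM)}, there is $s<h$ such that $h_{\Gamma'}\le s$ for all subgroups $\Gamma'$ of infinite index.
\end{coro}

\begin{proof}
Otherwise Theorem~\ref{thm:uniform} provides, for each $n\ge1$, a subgroup $\Gamma'_n$ of infinite index such that $\ell^2(\Gamma'_n\backslash\Gamma)$ has a $(B(n),1/n)$-invariant vector. The action on the disjoint union of the sets $\Gamma'_n\backslash\Gamma$ then contradicts (FM).
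\end{proof}

\section{Comments and questions}\label{sec:comments}

\paragraph{Positive representations.}
Lemma~\ref{lem:level} uses only that $\rho$ is unitary, has no $(S,\varepsilon)$-invariant vector, and has a monotone norm $w\mapsto\norm{\rho(w)}$. For any such $\rho$, inequality \eqref{eq:geometric} bounds $\norm{A_E(s)}$ uniformly over the finite sets $E\subset\Gamma$, at some $s<h$ independent of $\rho$. This covers the positive representations on Hilbert lattices of \cite[Section~5.1]{CDST}. On the other hand, our method says nothing about the twisted measures or the ergodic theorems of that paper, which have their own interest.

\paragraph{Beyond hyperbolicity.}
Hyperbolicity was used three times: in Lemma~\ref{lem:prefix}, in the last paragraph of the proof of Proposition~\ref{prop:spread}, and in Corollary~\ref{cor:ext}. An extension of Theorem~\ref{thm:main} to actions with a contracting element is proposed in \cite[Section~7]{CDST}. We have not treated that case, and it is natural to ask whether these three steps can be adapted to it.

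\end{document}
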